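\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks[3]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sn}[1]{\|#1\|_{C^2}}

\begin{document}

\title{The Page curve of boson sampling with arbitrary product inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ bosonic modes be prepared independently, in arbitrary states of
bounded mean energy, and mixed by a Haar-distributed interferometer. The von
Neumann entropy of $k=\alpha m$ of the output modes is determined up to $o(m)$
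by a single-letter variational formula, in which one input mode meets a
Gaussian mode with a quantum memory at a beam splitter of transmissivity
$\alpha$. For pure inputs this gives the Page curve, previously known for
equally squeezed Gaussian inputs. As applications, the Page curve of boson
sampling with single photons is shown to exist and to lie strictly below that
of a random state, and an explicit formula is obtained for Gaussian boson
sampling with unequal squeezing.
\end{abstract}

\maketitle

\section{Introduction}
The mean entanglement entropy of a random pure state, as a function of the
relative size of the subsystem, is called its Page curve, after the work of
Page \cite{Page} on uniformly distributed states. It has since been found for
smaller ensembles, such as fermionic Gaussian states \cite{BHK} and states of
fixed particle number \cite{Yauk}. In linear optics the natural ensemble is
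that of boson sampling \cite{AA}: $m$ independent modes pass through a
Haar-distributed interferometer, and $k$ of the outputs are retained. Small
subsystems were treated by Serafini et al.\ \cite{SDGP} and by Fukuda and
Koenig \cite{FK}. For $k$ proportional to $m$, Iosue et al.\ \cite{Iosue}
computed the R\'enyi-2 curve for equally squeezed inputs, and Youm et al.\
\cite{Youm} computed the von Neumann curve, leaving the case of unequal
squeezing open. Recent refinements are due to Shou et al.\ \cite{Shou} and Zhao
\cite{Zhao}. All of this optical work concerns Gaussian inputs, for which the
entropy is a spectral statistic of a covariance matrix. For single photons the
reduced state is an exponentially large matrix built from permanents, and even
the existence of a limiting curve does not seem to have been known.

This paper determines the curve for all product inputs of bounded energy. For
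identical inputs, the entropy $S_k$ of $k\sim\alpha m$ output modes satisfies
\begin{equation}\label{formula}
\frac{S_k}{m}\longrightarrow\inf_\sigma\Big[S\big(\sqrt\alpha\,a+
\sqrt{1-\alpha}\,e\,\big|\,R\big)-(1-\alpha)S(e|R)\Big],
\end{equation}
where $a$ is one input mode and $\sigma$ runs over the phase-invariant Gaussian
states of a mode $e$ and a finite set of further modes $R$. This extends the
following result.

\begin{thm}[Youm et al.\ \cite{Youm}, Zhao \cite{Zhao}]
Suppose that all the inputs are squeezed vacua with the same nonzero squeezing,
and that $k/m\to\alpha\in(0,1)$. Then $\E S_k/m$ converges to the sum of an
explicit series, and $S_k/\E S_k\to1$ in probability.
\end{thm}

Formula \eqref{formula} is a quantum counterpart of the replica formulas for
random linear measurements of classical signals \cite{Tan,TCVS}, and the proof
uses several ideas from that subject: a conditional central limit theorem for
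one additional measurement \cite{Ree,RP}, an interpolation whose direction is
chosen adaptively \cite{BM,Mou}, and the removal of correlations by
conditioning on a few extra coordinates \cite{Mon,BH}. The new difficulty is
that the conditioning is on a quantum system of unbounded size. There is no
posterior distribution, the optimal estimators need not commute, and the mean
square error becomes a function on $[0,1]$.

The following notation is used throughout. A mode is denoted by its
annihilation operator, logarithms are natural, and all states have finite
entropy and finite mean photon numbers. The conditional entropy is
$S(B|A)=S(BA)-S(A)$. For a mode $b$ with mean photon number $N$,
\begin{equation}\label{AL}
|S(b|A)|\le S(b)\le g(N):=(N+1)\log(N+1)-N\log N.
\end{equation}
A \emph{random state} $\rho$ is one which depends on a classical random
parameter. Operators may then depend measurably on that parameter too, $\|X\|$
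is the essential supremum of the operator norm, $\av X=\E\tr\rho X$, and
$\Sb=\E S$. For $0\le u\le1$, put
$$\ip XY_u=(1-u)\av{X^*Y}+u\av{YX^*},\qquad\|X\|_u^2=\ip XX_u.$$
The \emph{error function} of a mode $b$ given a system $A$ is
$$M_{b|A}(u)=\inf_Z\|b-Z\|_u^2,\qquad 0<u<1,$$
where $Z$ runs over the bounded operators on $A$. It is concave and takes
values in $[0,\av{b^*b}+1]$. For such a function $M$, let
$$\Phi(M)=1+\int_0^1\log M(u)\,du;$$
note that $\Phi(M)=g(N)$ when $M(u)=N+u$.

A centered Gaussian state of finitely many modes is \emph{phase-invariant} if
one can select from each mode either its annihilation or its creation operator
$r_j$ so that $\av{r_jr_l}=0$ for all $j,l$. An \emph{ancilla} is such a state
$\sigma$ with a distinguished mode $e=r_0$; the other modes, if there are any,
form its memory $R$. Thermal states and two-mode squeezed vacua are examples.
Write $h(\sigma)=S(e|R)$, let $\G$ be the set of ancillas, and let $\G_N$
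consist of those with $\av{e^*e}\le N$.

For modes $a_1,\ldots,a_m$ and a unit vector $\theta\in\C^m$, let
$a_\theta=\sum_i\theta^ia_i$. The rows of the interferometer form a
Haar-distributed orthonormal basis $\theta_1,\ldots,\theta_m$. The symbol
$a_{\le k}$ stands for the system $(a_{\theta_1},\ldots,a_{\theta_k})$, and
$a_{>k}$ for the remaining modes. If $\sigma\in\G$, then $\sigma^{\otimes m}$
is unchanged when one unitary matrix is applied to the $m$ copies of every
$r_j$. For each basis, the rotated systems $(e_{\theta_l},R_{\theta_l})$ are
therefore independent copies of $\sigma$.

The argument has three parts.

{\em 1. Bound the mean entropy from above.}
A beam splitter produces at least as much entropy as a random choice between
its two inputs. This is the linear form of the conditional entropy power
inequality.

\begin{thm}[De Palma--Trevisan \cite{DPT}]\label{epi}
If the systems $(a,A)$ and $(e,R)$ are independent, where $a$ and $e$ are
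modes, and if $0\le\tau\le1$, then
$$S\big(\sqrt\tau\,a+\sqrt{1-\tau}\,e\,\big|\,AR\big)\ge
\tau S(a|A)+(1-\tau)S(e|R).$$
\end{thm}

{\em 2. Prove concentration.}
The Efron--Stein inequality controls the dependence of the entropy on the
interferometer. The logarithms of the eigenvalues of the reduced state are also
concentrated. It follows that conditioning on a measurement outcome of
probability bounded away from zero changes entropies by only $o(m)$.

{\em 3. Show that one random mode is conditionally Gaussian, and interpolate.}
A small random rotation of the frame, the device used for classical projections
in \cite{CM,Mec}, gives a Stein identity for a random mode. Its kernel is built
from estimators which are shown to commute asymptotically, so that a
measurement makes the kernel constant. The mode then has the conditional
entropy and the error function of an ancilla, and the retained modes can be
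traded for ancillas a few at a time. The following continuity statement is used
for approximations.

\begin{thm}[Winter \cite{Win}]\label{winter}
For all $N,\epsilon>0$ there is a $\delta>0$ such that, for every system $A$,
any two states of $(b,A)$ with $\av{b^*b}\le N$ and trace distance at most
$\delta$ have conditional entropies $S(b|A)$ within $\epsilon$ of each other.
\end{thm}

By \eqref{AL}, Markov's inequality and $g(N)=o(N)$, this remains true for
random states, with the photon numbers, distances and entropies all averaged.

\section{The Entropy of Random Modes}
Let the modes $a_1,\ldots,a_m$ be in the state
$\rho_1\otimes\cdots\otimes\rho_m$, where each $\rho_i$, pure or mixed, has
mean photon number at most $E$. Let $S_k=S(a_{\le k})$ and $\alpha=k/m$. For a
state $\rho$ of one mode $a$ and an ancilla $\sigma$, define
$$\F_\alpha(\rho,\sigma)=S\big(\sqrt\alpha\,a+\sqrt{1-\alpha}\,e\,\big|\,R
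\big)_{\rho\otimes\sigma}-(1-\alpha)h(\sigma).$$

\begin{thm}\label{upper}
For every $\sigma\in\G$,
$$\E S_k\le\sum_{i=1}^m\F_\alpha(\rho_i,\sigma)+\tfrac12g(E)\sqrt m.$$
\end{thm}

\begin{thm}\label{variance}
The variance of $S_k$ is at most $2k\,g(mE)^2$.
\end{thm}

\begin{thm}\label{lower}
There are numbers $\epsilon_m\to0$, depending only on $m$ and $E$, such that
$$\E S_k\ge\inf_{\sigma\in\G_{E+1}}\sum_{i=1}^m\F_\alpha(\rho_i,\sigma)
-\epsilon_mm.$$
\end{thm}

The three theorems combine to give
\begin{equation}\label{main}
\frac{S_k}m-\inf_{\sigma\in\G}\frac1m\sum_{i=1}^m\F_\alpha(\rho_i,\sigma)
\longrightarrow0\qquad\text{in }L^2,
\end{equation}
uniformly in $k$ and in the inputs. The proof gives no explicit rate for
$\epsilon_m$.

\begin{proof}[Proof of Theorem \ref{upper}]
Attach a copy $(e_i,R_i)$ of $\sigma$ to each mode and let
$c_i=\sqrt\alpha\,a_i+\sqrt{1-\alpha}\,e_i$. The entropy
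$S(c|R)=\sum_iS(c_i|R_i)$ can be computed in any fixed basis
$\theta_1,\ldots,\theta_m$. If $B$ is a system made of rotated modes with
indices other than $l$, Theorem \ref{epi} gives
$$S(c_{\theta_l}B|R_{\theta_l})\ge\alpha S(a_{\theta_l}B)+
(1-\alpha)\big(S(B)+h(\sigma)\big).$$
Using this for $l=1,\ldots,m$ in turn,
$$S(c|R)\ge\E_IS(a_{\theta_l}:l\in I)+(1-\alpha)m\,h(\sigma),$$
where $I$ contains each index independently with probability $\alpha$. Now
average over the basis. Given $|I|=j$, the entropy on the right has mean
$\E S_j$. It remains to note that $|\E S_{j+1}-\E S_j|\le g(E)$ by \eqref{AL},
and that $\E\big||I|-k\big|\le\sqrt m/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variance}]
The entropy $S_k$ depends only on the span of $\theta_1,\ldots,\theta_k$, which
can be generated by $k$ independent Gaussian vectors. Deleting one of them
removes a single mode, with mean photon number at most $mE$. By \eqref{AL},
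resampling one of them thus changes $S_k$ by at most $2g(mE)$, and the
Efron--Stein inequality applies.
\end{proof}

For the lower bound, consider a sequence of inputs with $m\to\infty$, in which
every $\rho_i$ is supported on at most $n_0$ photons. For the rest of this
section, limits in $m$ are taken along a fixed free ultrafilter, so that all
bounded sequences converge. Given $\tau\in[0,1)$ and $\sigma\in\G_{E+1}$,
attach copies of $\sigma$ and put
$$c_i=\sqrt\tau\,a_i+\sqrt{1-\tau}\,e_i,\qquad
b_i=\sqrt{1-\tau}\,a_i-\sqrt\tau\,e_i.$$
Let $A_j$ consist of $b_{\le j}$ and all the $c_i$ and $R_i$, and let
$\Delta_j=\Sb(b_{\theta_{j+1}}|A_j)$. Then $|\Delta_j|\le g(E+1)$, and
$\Delta_j$ is nonincreasing by strong subadditivity. Given $\eta\in(0,1)$ and
copies $(e_i',R_i')$ of a second ancilla $\sigma'$, put
$$c_i'=\sqrt\eta\,b_i+\sqrt{1-\eta}\,e_i',\qquad
Q_j=\Sb(c'_{>j}|A_jR'_{>j}).$$

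\begin{prop}\label{key}
Let $0<\beta<1$, $k=\lfloor\beta m\rfloor$ and $\Delta=\lim\Delta_k$. For each
$\epsilon>0$ there is a $\sigma'\in\G_{E+1}$ such that
$h(\sigma')\le\Delta+\epsilon$ and, for all $\eta\in(0,1)$,
$$\lim Q_k/m\le(1-\beta)h(\sigma').$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{lower}]
If the theorem fails, then along some sequence $\E S_k/m$ is smaller than
$\inf_{\G_{E+1}}\frac1m\sum_i\F_\alpha(\rho_i,\sigma)$ by a fixed amount. By
\eqref{AL} and Theorem \ref{winter}, both quantities are uniformly continuous
in $\alpha$. One may therefore take $\alpha\in(0,1)$ fixed and
$k=\lfloor\alpha m\rfloor$.

Both quantities also change little when every $\rho_i$ is changed a little in
trace norm, subject to the energy bound. For the second this is Theorem
\ref{winter}. For the first, change one $\rho_i$ at a time, and let $\xi$ be
the normalized projection of the $i$th coordinate vector onto the span of
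$\theta_1,\ldots,\theta_k$. The $k-1$ retained modes orthogonal to $\xi$ are
unaffected, so only the conditional entropy of $a_\xi$ given them changes.
Since $\E\xi\xi^*$ is diagonal, $\av{a_\xi^*a_\xi}\le E$, and Theorem
\ref{winter} applies. After compressing each $\rho_i$ to at most $n_0$ photons
and moving the lost weight to the vacuum, with $n_0$ large, one thus has a
counterexample in the setting of Proposition \ref{key}.

For $\beta\in[0,1)$, now writing $k=\lfloor\beta m\rfloor$, define
\begin{align*}
\Psi(\beta,\tau,\sigma)&=\lim\frac1m\Big[S(a)-\Sb(b_{>k}|A_k)\Big]
+(1-\beta)\tau h(\sigma)\\
&=\lim\frac1m\Sb(a_{\le k}c_{>k}|R_{>k})-(1-\beta)(1-\tau)h(\sigma).
\end{align*}
The two expressions agree because each pair $(b_\theta,c_\theta)$ is a rotation
of $(a_\theta,e_\theta)$. Let $\psi(\beta,\tau)$ be the infimum of $\Psi$ over
$\sigma\in\G_{E+1}$. A contradiction will follow from
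\begin{equation}\label{goal}
\psi(\alpha,0)\ge\psi(0,\alpha).
\end{equation}
The first expression is Lipschitz in $\beta$. Theorem \ref{winter}, applied to
one beam splitter at a time, shows that the second is uniformly continuous in
$\tau$. Both statements are uniform in $\sigma$, so $\psi$ is continuous.

Fix $\beta>0$, $\tau$ and $\sigma$. For small $\eta>0$, define $\beta'$ and
$\tau''$ by $\beta'=\beta-\eta(1-\beta)$ and $1-\tau''=(1-\tau)(1-\eta)$. Since
$\Sb(b_{>k}|A_k)=\sum_{j\ge k}\Delta_j$ and $\Delta_j$ is nonincreasing,
\begin{equation}\label{remove}
\Psi(\beta',\tau,\sigma)\le\Psi(\beta,\tau,\sigma)-
\eta(1-\beta)\big(\Delta-\tau h(\sigma)\big).
\end{equation}

Next take $\sigma'$ from Proposition \ref{key}, let $w=\eta/\tau''$, and put
$$e''=\sqrt{1-w}\,e+\sqrt w\,e',\qquad e^\perp=\sqrt w\,e-\sqrt{1-w}\,e'.$$
The mode $e''$ with memory $(e^\perp,R,R')$ is an ancilla
$\sigma''\in\G_{E+1}$. By Theorem \ref{epi},
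$$h(\sigma'')=h(\sigma)+h(\sigma')-S(e^\perp|RR')\le
(1-w)h(\sigma)+w\,h(\sigma'),$$
that is, $\tau''h(\sigma'')\le(1-\eta)\tau h(\sigma)+\eta h(\sigma')$. Mark
with two primes the systems associated with $(\tau'',\sigma'')$. Then
$b''=\sqrt{1-\eta}\,b-\sqrt\eta\,e'$, and $(c'',e^\perp)$ is a rotation of
$(c,c')$. Moreover $(b''_{\le k},c'_{\le k})$ is a rotation of
$(b_{\le k},e'_{\le k})$, and $(e'_{\le k},R'_{\le k})$ is independent of
everything else. Hence
\begin{align*}
\Sb(b''_{>k}|A''_k)&=\Sb(b''_{>k}|c'_{>k}A_kR'_{>k})\\
&=\Sb(b_{>k}|A_k)+(m-k)h(\sigma')-Q_k\ge\Sb(b_{>k}|A_k)-o(m).
\end{align*}
It follows that
\begin{equation}\label{tap}
\Psi(\beta,\tau'',\sigma'')\le\Psi(\beta,\tau,\sigma)+
\eta(1-\beta)\big(\Delta+\epsilon-\tau h(\sigma)\big).
\end{equation}

Adding \eqref{remove} and \eqref{tap}, letting $\epsilon\to0$, and minimizing
over $\sigma$ gives
$$\psi(\beta',\tau)+\psi(\beta,\tau'')\le2\psi(\beta,\tau).$$
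In the coordinates $x=-\log(1-\beta)$ and $y=-\log(1-\tau)$ this inequality is
translation-invariant, so it passes to mollifications of $\psi$. For these,
letting $\eta\to0$ gives $(\partial_y-\partial_x)\psi\le0$. By continuity,
$\psi$ is nonincreasing in $y$ along each segment $x+y=\text{const}$, endpoints
included. This proves \eqref{goal}.
\end{proof}

The remaining proof uses Lemmas \ref{estimator}--\ref{spread}, which are stated
and proved in the appendix.

\begin{proof}[Proof of Proposition \ref{key}]
The total photon number $N$ of the $b_i$ is a sum of $m$ independent variables
with bounded moments of every order, and $\bar n:=\lim\av N/m<E+1$. If $N_\ell$
is the photon number in $\ell$ Haar-distributed orthonormal modes, then the
factorial moments satisfy
$$\av{(N_\ell)_p}=\frac{\ell(\ell+1)\cdots(\ell+p-1)}{m(m+1)\cdots(m+p-1)}
\av{(N)_p}.$$
Thus $N_1$ and $N_2$ have bounded moments, and
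\begin{equation}\label{number}
\av{(N_\ell/\ell-\bar n)^2}\to0\qquad\text{if }\lim\ell/m>0.
\end{equation}
Let $t$, $\gamma$ and $\U$ be given by Lemma \ref{stein} for the photon bound
$E+1$, the accuracy $\epsilon/3$, and $t_0=E+1-\bar n$.

\smallskip
{\em Choice of a window.}
For $T\in\mathbb N\cup\{\infty\}$, let
$f_\theta=b_\theta\mathbf 1(b_\theta^*b_\theta\le T)$. For each fixed basis,
let $P_i^u$ be the orthogonal projection, for $\ip\cdot\cdot_u$, onto the
closure of the bounded operators on $A_i$. The numbers
$\|f_{\theta_m}-P_i^uf_{\theta_m}\|_u^2$, $i<m$, are nonincreasing in $i$ and
at most $E+2$. Form their sum over all $T$ and all rational $u\in(0,1)$, with
fixed summable positive weights, and let $L=\lfloor m^{1/3}\rfloor$. There is a
$j\in[k,k+L^2]$ such that this sum drops by $O(1/L)$ between $j$ and $j+L$. Put
$A=A_j$ and $Z^u_\theta=P_j^uf_\theta$. By the Pythagorean theorem and the
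exchangeability of the basis, for every $T$ and rational $u$,
\begin{equation}\label{pin}
\big|\ip{f_\theta-Z^u_\theta}X_u\big|\le o(1)\|X\|
\qquad(\theta=\theta_{i+1},\ X\text{ on }A_i),
\end{equation}
uniformly in $j\le i\le j+L$. Here $X$ may depend on the whole basis. The same
holds with $f_\theta^*$ and $(Z_\theta^{1-u})^*$ in place of $f_\theta$ and
$Z^u_\theta$. All parameters $u,v$ below are rational.

\smallskip
{\em The estimators commute.}
Fix $T<\infty$. Call a bounded sequence of operators $K$ on $A$ \emph{null} if
$\av{K^*K}\to0$, and call the operators $Z_\theta^u$ and their adjoints
\emph{estimators}. They are bounded, by Lemma \ref{estimator}. A null sequence
remains null when multiplied on the left by a bounded one. By
\eqref{multiplier}, it also remains null when multiplied on the right by
estimators, and hence by averages and uniform limits of polynomials in them.

Let $(f,Z)$ be $(f_\theta,Z^u_\theta)$ or $(f_\theta^*,(Z_\theta^{1-u})^*)$
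with $\theta=\theta_{j+2}$. Let $(f',W_v)$ be a pair of the same kind for
$\theta'=\theta_{j+1}$ and the parameter $v$. Write
$$\Lambda\omega=(1-u)Z\omega+u\omega Z,\qquad
\Lambda'\omega=(1-v)W_v\omega+v\omega W_v.$$
By duality, \eqref{pin} says that
$\tr_{b_\theta}(f\rho_{Ab_\theta b_{\theta'}})=\Lambda\rho_{Ab_{\theta'}}+o(1)$
in expected trace norm. Multiplying by $f'$, tracing out $b_{\theta'}$ and
using \eqref{lyap},
$$\tr_{b_\theta b_{\theta'}}(ff'\rho_{Ab_\theta b_{\theta'}})=
\Lambda\Lambda'\rho_A+o(1).$$
By symmetry the left side is also $\Lambda'\Lambda\rho_A+o(1)$. Subtracting,
the commutator $K_v=[Z,W_v]$ satisfies
$$K_v\rho_A=q_v\rho_AK_v+o(1),\qquad q_v=\frac{uv}{(1-u)(1-v)}.$$
This relation, and its adjoint for a second parameter $v'\ne v$, show that
$\E\tr(K_v\rho_AK_{v'}^*)$ equals both $q_v\av{K_vK_{v'}^*}+o(1)$ and
$q_{v'}\av{K_vK_{v'}^*}+o(1)$. Therefore $\av{K_vK_{v'}^*}\to0$. Lemma
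\ref{estimator} gives $\|K_v-K_{v'}\|\le C|v-v'|$ for $v'$ near $v$, so
$\av{K_vK_v^*}\to0$. Finally $\av{K_v^*K_v}=q_v\av{K_vK_v^*}+o(1)$, and so
$K_v$ is null.

Call a random unit vector \emph{generic} if, given $\theta_1,\ldots,\theta_j$,
it is uniform on the sphere of their orthogonal complement, and let $\E'$
denote the average over such a vector. Let $\tilde\xi$ be generic and
conditionally independent of the basis. For $j\le i\le j+L$, its normalized
projection $\xi$ onto the orthogonal complement of $\theta_1,\ldots,\theta_i$
has the conditional law of $\theta_{i+1}$, and $|\xi-\tilde\xi|\to0$ in
probability. So $f_\xi$ and $f_{\tilde\xi}$ are conjugate under a rotation of
two modes through a vanishing angle. The moments of $N_2$ being bounded,
$\|f_\xi-f_{\tilde\xi}\|_u\to0$, whence
\begin{equation}\label{generic}
Z^u_\xi-Z^u_{\tilde\xi}\text{ and its adjoint are null.}
\end{equation}
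In particular, estimators belonging to conditionally independent generic
vectors commute up to null sequences. Consequently, if $Z,W$ are estimators
belonging to the same vector, then up to null sequences $\E'[ZW]$ commutes with
every estimator of a generic vector, and with every other such average. The
same is true of continuous functions of the real and imaginary parts of these
averages.

\smallskip
{\em The Stein identity.}
Let $u\in\U$, $j\le i<j+L$, $\theta=\theta_{i+1}$ and $\xi=\theta_{i+2}$. Let
$X$ act on $A_{i+1}$ and depend only on $\theta_1,\ldots,\theta_{i+1}$. Define
$\partial X$, $\bar\partial X$ and $\sn X$ with respect to the mode $b_\theta$
as in the appendix, and suppose that $\sn X\le1$. The residual
$D_\theta=b_\theta-P_j^ub_\theta$ is linear in $\theta$.

The unitary $V_s=\exp\big(s(b_\theta^*b_\xi-b_\xi^*b_\theta)\big)$ carries
$b_\theta$ and $b_\xi$ to the modes belonging to $\theta\cos s-\xi\sin s$ and
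$\theta\sin s+\xi\cos s$. The rotated basis is again Haar-distributed, so
\eqref{pin} with $T=\infty$ gives
\begin{equation}\label{rotated}
\ip{D_\theta\sin s+D_\xi\cos s}{V_sXV_s^*}_u=o(1).
\end{equation}
By Taylor's theorem,
$$V_sXV_s^*=X-s\big(b_\xi\partial X+b_\xi^*\bar\partial X\big)+O(s^2)$$
in the norm $\|\cdot\|_u$. Indeed, the second derivative is the conjugate by
$V_s$ of a sum of derivatives of $X$ of order at most two, multiplied by
monomials of degree at most two in the two modes, and $V_s$ preserves their
total photon number. The terms $\ip{D_\xi}X_u$ and
$\ip{D_\xi}{b_\xi^*\bar\partial X}_u$ vanish, because the phase of $\xi$ is
uniform. Dividing \eqref{rotated} by $s$, and letting $s\to0$ after
$m\to\infty$,
$$\ip{D_\theta}X_u=\ip{D_\xi}{b_\xi\partial X}_u+o(1).$$

Three parameters remain to be chosen: $T$ large, and $v,\delta$ small. Let
$\err$ denote any error which can be made arbitrarily small in the limit by
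this choice, uniformly in $i$ and in the test operators. Write $Z=Z_\xi^u$ and
$f=f_\xi$. Since $\|b_\theta-f_\theta\|_u=\err$,
\begin{equation}\label{steinid}
\ip{b_\theta-Z^u_\theta}X_u=\kappa(\partial X)+\err,\qquad
\kappa(X):=\ip{f-Z}{fX}_u.
\end{equation}
For $\|X\|\le1$,
$$\kappa(X)=\big\langle\big((1-u)f^*f+uff^*\big)X\big\rangle
-(1-u)\av{Z^*Xf}-u\av{XZ^*f}.$$
Averaging over $\xi$ and using \eqref{number}, the first term is
$(\bar n+u)\av X+\err$. For the others, \eqref{pin} with the parameters $1-v$
and $v$ gives
\begin{align*}
\av{Z^*Xf}&=(1-v)\av{Z_\xi^{1-v}Z^*X}+v\av{Z^*XZ_\xi^{1-v}}+o(1),\\
\av{XZ^*f}&=(1-v)\av{XZ^*Z_\xi^v}+v\av{Z_\xi^vXZ^*}+o(1).
\end{align*}
Since $\|Z_\xi^w\|_w^2\le E+2$ for every $w$, the Cauchy--Schwarz inequality
bounds the terms with coefficient $v$ by $C\sqrt v$, with $C$ independent of
$T$ and $v$. By \eqref{generic}, then,
\begin{equation}\label{kernel}
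\kappa(X)=(\bar n+u)\av X-\av{y_u^*X}-\av{Xy_u'}+\err,
\end{equation}
where
$$y_u=(1-u)(1-v)\E'\big[Z^u(Z^{1-v})^*\big],\qquad
y_u'=u(1-v)\E'\big[(Z^u)^*Z^v\big].$$

\smallskip
{\em Measuring the kernel.}
Let $x_1,\ldots,x_q$ be the real and imaginary parts of the $y_u$ and $y_u'$,
$u\in\U$. Choose finitely many continuous real functions $\varphi_l$, each
supported in an interval of length $\delta$, with $\sum_l\varphi_l^2=1$ on an
interval containing all the spectra. For $\lambda=(l_1,\ldots,l_q)$, put
$$Y_\lambda=\varphi_{l_q}(x_q)\cdots\varphi_{l_1}(x_1),\quad
p_\lambda=\av{Y_\lambda^*Y_\lambda},\quad
\av X_\lambda=\av{Y_\lambda^*XY_\lambda}/p_\lambda.$$
Then $\sum_\lambda Y_\lambda^*Y_\lambda=1$. This is a measurement on $A$ which
depends only on $\theta_1,\ldots,\theta_j$, and its number of outcomes does not
depend on $m$. A subscript $\lambda$ refers to the random state
$\av\cdot_\lambda$ after the outcome $\lambda$.

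Up to null sequences, $Y_\lambda$ commutes with the estimators and the $x_r$,
and its factors may be reordered. So for each $y\in\{y_u,y_u'\}$ there is a
number $z$, depending on $y$ and $\lambda$, with
$\|Y_\lambda y-zY_\lambda\|_0\le2\delta\sqrt{p_\lambda}+o(1)$. By
\eqref{kernel}, there are therefore numbers $\kappa_\lambda=\kappa_\lambda(u)$
such that, whenever all $\|X_\lambda\|\le1$,
\begin{equation}\label{constant}
\kappa\Big(\sum_\lambda Y_\lambda^*X_\lambda Y_\lambda\Big)=
\sum_\lambda p_\lambda\kappa_\lambda\av{X_\lambda}_\lambda+\err.
\end{equation}
The error does not grow with the number of outcomes, since the sum on the left
has norm at most one. Apply \eqref{steinid} to such a sum with all
$\sn{X_\lambda}\le1$, and commute $Y_\lambda$ with $Z_\theta^u$ and its
adjoint. This yields
$$\sum_\lambda p_\lambda\sup_{\sn X\le1}
\big|\ip{b_\theta-Z_\theta^u}X_{u,\lambda}-\kappa_\lambda
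\av{\partial X}_\lambda\big|\le\err.$$
Commuting in the same way, and using that $f-Z$ is orthogonal to the operators
on $A$,
$$p_\lambda\|f-Z\|_{u,\lambda}^2=\ip{f-Z}{Y_\lambda^*Y_\lambda(f-Z)}_u+o(1)
=\kappa(Y_\lambda^*Y_\lambda)+o(1).$$
Also $\sum_\lambda p_\lambda\|b_\xi-f\|_{u,\lambda}^2=\|b_\xi-f\|_u^2=\err$.
Taking scalars $X_\lambda$ in \eqref{constant}, and exchanging $\xi$ with
$\theta$, now gives
$\sum_\lambda p_\lambda\big|\|b_\theta-Z_\theta^u\|_{u,\lambda}^2-
\kappa_\lambda\big|\le\err$. The Stein discrepancies $d_\lambda(u)$ of
$b_\theta$ given $A_i$, defined in the appendix, thus satisfy
\begin{equation}\label{disc}
\sum_\lambda p_\lambda\sum_{u\in\U}d_\lambda(u)\le\err.
\end{equation}

\smallskip
{\em Choice of the ancilla.}
Apply \eqref{meas} to the systems $A_{j+L}$ and $A_j$. By the chain rule,
$$\sum_{i=j}^{j+L-1}\sum_\lambda p_\lambda\Sb_\lambda(b_{\theta_{i+1}}|A_i)
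\le\sum_{i=j}^{j+L-1}\Delta_i+O(1)\le L\Delta_k+O(1).$$
Fix an $i$ for which the inner sum is at most $\Delta+o(1)$. An outcome with
$p_\lambda\to0$ contributes at most $p_\lambda g(C/p_\lambda)=o(1)$ in absolute
value. For every other outcome, \eqref{number} gives
$\av{b_\theta^*b_\theta}_\lambda\to\bar n$, so that
$|\Sb_\lambda(b_\theta|A_i)|\le g(E+1)$. By \eqref{disc} and Markov's
inequality, $T$, $v$ and $\delta$ can be fixed so that some outcome $\lambda$
has
$$\lim p_\lambda>0,\qquad\sum_{u\in\U}d_\lambda(u)<\gamma,\qquad
\Sb_\lambda(b_\theta|A_i)\le\Delta+\epsilon/3.$$
Let $M_m$ be the error function of $b_\theta$ given $A_i$ after this outcome,
and let $M=\lim M_m$; the convergence is locally uniform, by concavity. Lemma
\ref{stein} gives $\Phi(M+t)\le\Delta+2\epsilon/3$. Lemma \ref{gauss} then
provides $\sigma'\in\G_{\bar n+t}\subset\G_{E+1}$ with $M_{\sigma'}\ge M+t/4$
and $h(\sigma')=\Phi(M_{\sigma'})\le\Delta+\epsilon$.

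Combining an estimator of $b_\theta$ with the best linear estimator of
$e'_\theta$ shows that, after the outcome $\lambda$, the error function of
$c'_\theta$ given $A_iR'_\theta$ is at most $\eta M_m+(1-\eta)M_{\sigma'}$. By
strong subadditivity and Lemma \ref{maxent},
\begin{equation}\label{after}\begin{split}
\Sb_\lambda(c'_{>i}|A_iR'_{>i})&\le(m-i)\,\Phi\big(\eta M_m+(1-\eta)
M_{\sigma'}\big)\\&\le(1-\beta)m\,h(\sigma')+o(m).
\end{split}\end{equation}

\smallskip
{\em Removing the measurement.}
Let $B$ be either $A_iR'_{>i}$ or $c'_{>i}A_iR'_{>i}$. Purify each input with a
finite-dimensional system, and each ancilla with Gaussian modes. The whole
state is then a product of $3m$ vectors. The projection onto any one of them is
an integral of displacement operators, tensored with contractions on the
finite-dimensional purifying system if there is one, against a measure of
bounded total variation. This holds because Gaussian states, and the operators
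$|n\rangle\langle n'|$ with $n,n'\le n_0$, have integrable characteristic
functions. Every displacement operator is a tensor product with respect to $B$
and its complement. Thus Lemma \ref{spread}(1) applies for each basis, and
gives a bound $O(m)$.

The entropy $S(B)$ depends only on the span of $\theta_1,\ldots,\theta_i$, and
changes by $O(\log m)$ when one spanning vector is deleted. As in the proof of
Theorem \ref{variance}, its variance is $O(m\log^2m)$. Lemma \ref{spread}(2),
for both choices of $B$, now shows that the left side of \eqref{after} is
$Q_i+O(\sqrt m\log m)$. Finally, $|Q_i-Q_k|=O(i-k)=o(m)$ by \eqref{AL}.
\end{proof}

\section{Application: Boson Sampling}
For pure inputs, $S_k$ is the entanglement entropy between the first $k$
outputs and the rest. The results of the previous section are now specialized
to the two standard forms of boson sampling. Let
$D(\alpha\|x)=\alpha\log\frac\alpha x+(1-\alpha)\log\frac{1-\alpha}{1-x}$.

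\begin{thm}\label{fock}
Suppose that $n$ inputs hold one photon each and the others are empty. If
$n/m\to\nu\in(0,1]$ and $k/m\to\alpha\in(0,1)$, then $S_k/m$ converges in $L^2$
to
$$\mathcal P_\nu(\alpha)=\inf_{\sigma\in\G}\Big[\nu\F_\alpha\big(|1\rangle
\langle1|,\sigma\big)+(1-\nu)\F_\alpha\big(|0\rangle\langle0|,\sigma\big)
\Big].$$
This function is concave and symmetric about $\alpha=\frac12$, and
$$0<\min_{0<x<1}\Big[D(\alpha\|x)-\nu\log\big(x^2+(1-x)^2\big)\Big]\le
\mathcal P_\nu(\alpha)<\min(\alpha,1-\alpha)\,g(\nu).$$
\end{thm}

\begin{thm}\label{squeezed}
Suppose that the inputs are squeezed vacua with mean photon numbers
$N_1,\ldots,N_m\le E$, and that $0<k<m$. With $\alpha=k/m$, put
\begin{align*}
G_i(u,p,q)&=\alpha^2u(1-u)+(1-\alpha)^2pq\\
&\qquad+\alpha(1-\alpha)\big[(N_i+1-u)p+(N_i+u)q\big],\\
\phi_u(p,q)&=\frac1{2m}\sum_{i=1}^m\log G_i(u,p,q)-\frac{1-\alpha}2\log(pq).
\end{align*}
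Then, uniformly in $k$ and the $N_i$,
$$\frac{S_k}m-\alpha-\int_0^1\min_{p,q>0}\phi_u(p,q)\,du\longrightarrow0
\qquad\text{in }L^2.$$
\end{thm}

The upper bound in Theorem \ref{fock} is the Page curve of a uniformly random
state of $n$ bosons \cite{Yauk}, so boson sampling falls short of it by an
amount proportional to $m$. For example, take $\nu=1$ and $\alpha=\frac12$. The
lower bound is $\frac32\log\frac32$, and the thermal ancilla with mean photon
number one gives the output distribution $\frac49(l+1)3^{-l}$, $l\ge0$. Thus
$0.608<\mathcal P_1(\frac12)<0.680$, whereas a random state has
$\log2\approx0.693$. A closed form for $\mathcal P_\nu$ is not obtained here.

\begin{proof}[Proof of Theorem \ref{fock}]
The convergence follows from Theorems \ref{upper}--\ref{lower}, since the
expression being minimized is continuous in $(\nu,\alpha)$, uniformly on each
$\G_N$. Concavity follows from strong subadditivity, and symmetry from purity.

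Let $\sigma$ be thermal with mean photon number $\nu$. The outputs of the beam
splitter have mean photon number $\nu$ on average. The output for $|1\rangle$
is not thermal, since its characteristic function has a zero. Their average
entropy is therefore less than $g(\nu)$, and
$\mathcal P_\nu(\alpha)<\alpha g(\nu)$. Symmetry gives the stated upper bound.

For the lower bound, let $\omega$ be the state of $a_{\le k}$ and $\chi$ the
characteristic function of the input. Then $\tr\omega^2$ is $\pi^{-k}$ times
the integral of $|\chi|^2$ over a Haar-distributed subspace of dimension $k$.
In polar coordinates,
$$\E\tr\omega^2=\frac{\Gamma(m)}{\Gamma(k)\pi^m}\int_{\C^m}
|\chi(z)|^2|z|^{-2(m-k)}dz.$$
Write $\Gamma(m-k)|z|^{-2(m-k)}=\int_0^\infty s^{m-k-1}\exp(-s|z|^2)\,ds$ and
substitute $s=(1-x)/x$. This gives $\E\tr\omega^2=\E\prod_i\pi_i(x)$, where $x$
has the $\mathrm{Beta}(k,m-k)$ law and $\pi_i(x)$ is the purity of $\rho_i$
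after pure loss with transmissivity $x$. For a single photon,
$\pi_i(x)=x^2+(1-x)^2$. Now use $\E S_k\ge-\log\E\tr\omega^2$ and Laplace's
method.
\end{proof}

\begin{proof}[Proof of Theorem \ref{squeezed}]
A balanced beam splitter turns two oppositely squeezed vacua into a two-mode
squeezed vacuum, and leaves $\sigma^{\otimes2}$ invariant. Hence twice the
conditional entropy in $\F_\alpha(\rho_i,\sigma)$ equals
$S(c\tilde c|R\tilde R)$, where $c$ and $\tilde c$ come from mixing the two
halves of that state with copies of $\sigma$. This system is phase-invariant,
with $c$ and $\tilde c^*$ among the selected operators. Put $p=M_\sigma(u)$ and
$q=M_\sigma(1-u)$. In the matrix of Lemma \ref{gauss}, the Schur complement of
the memories is
$$\begin{bmatrix}\alpha(N_i+u)+(1-\alpha)p&\alpha\sqrt{N_i(N_i+1)}\\
\alpha\sqrt{N_i(N_i+1)}&\alpha(N_i+1-u)+(1-\alpha)q\end{bmatrix},$$
which has determinant $G_i(u,p,q)$. Therefore
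$$\frac1m\sum_i\F_\alpha(\rho_i,\sigma)=\alpha+
\int_0^1\phi_u\big(M_\sigma(u),M_\sigma(1-u)\big)\,du.$$
By \eqref{main}, it remains to show that ancillas approach the pointwise
minimum.

The mode $c$ with memory $(\tilde c,R,\tilde R)$ is an ancilla $\sigma_i$, with
$$M_{\sigma_i}(u)=\alpha(N_i+u)+(1-\alpha)p-
\frac{\alpha^2N_i(N_i+1)}{\alpha(N_i+1-u)+(1-\alpha)q}.$$
In $\sigma_1\otimes\cdots\otimes\sigma_m$, distinguish the normalized sum of
the distinguished modes, and put everything else in the memory. This defines an
ancilla $\hat\sigma$ with $1/M_{\hat\sigma}=\frac1m\sum_i1/M_{\sigma_i}$. The
map $\sigma\mapsto\hat\sigma$ preserves $\G_E$ and is monotone in $M_\sigma$.
Starting from the thermal ancilla with $M_\sigma(u)=E+u$, its iterates
therefore give a decreasing sequence of functions. The Cauchy--Schwarz
inequality, applied to $1=\av{[e-Z,e^*]}$, bounds them below by
$u(1-u)/(2E+2)$. Their limit $M$ is a fixed point, which says exactly that
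$(M(u),M(1-u))$ is a critical point of $\phi_u$. Since $\phi_u$ is convex in
$(\log p,\log q)$, this point is a minimum. Dominated convergence completes the
proof.
\end{proof}

For a squeezed vacuum, $\pi_i(x)=(1+4x(1-x)N_i)^{-1/2}$. So $\E S_k$ is of
order $m$ whenever $\alpha(1-\alpha)$ and $\frac1m\sum_iN_i$ stay away from
zero, and then $S_k/\E S_k\to1$ by Theorem \ref{variance}. This is the weak
typicality for unequal squeezing which was left open in \cite{Iosue,Youm}.

\section{Appendix: Estimation and entropy with a quantum memory}
Unless stated otherwise, the states in this section may be random. Spectral
decompositions are taken for each value of the random parameter.

\begin{lemma}\label{estimator}
Let $f$ be a bounded operator on a quantum or classical system disjoint from
$A$, and let $0<u<1$. The projection of $f$ onto the operators on $A$, for
$\ip\cdot\cdot_u$, is represented by an operator $Z^u$ with
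$\|Z^u\|\le\|f\|/(2\sqrt{u(1-u)})$ and
\begin{equation}\label{lyap}
(1-u)Z^u\rho_A+u\rho_AZ^u=\rho_f,
\end{equation}
where $\rho_f$ is the partial trace of $f\rho$ onto $A$. The map
$u\mapsto Z^u$ is locally Lipschitz in norm, with constants independent of the
state, and $(Z^{1-u})^*$ is the operator associated with $f^*$ and $u$. For
every bounded $K$ on $A$,
\begin{equation}\label{multiplier}
\|KZ^u\|_0^2\le C_u\|f\|^2\,\|K\|\,\|K\|_0.
\end{equation}
\end{lemma}

\begin{proof}
Orthogonality of $f-Z^u$ to the operators on $A$ is equivalent to \eqref{lyap}.
By the Cauchy--Schwarz inequality, $\rho_f=\rho_A^{1/2}F\rho_A^{1/2}$ for an
operator $F$ on the support of $\rho_A$ with $\|F\|\le\|f\|$. Put
$$Z^u=\frac1{2\sqrt{u(1-u)}}\int_{\mathbb R}\Big(\frac u{1-u}\Big)^{is}
\rho_A^{is}F\rho_A^{-is}\,\frac{ds}{\cosh\pi s}.$$
Since $\int\exp(isx)\,ds/\cosh\pi s=1/\cosh(x/2)$, equation \eqref{lyap} can be
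checked entrywise in an eigenbasis of $\rho_A$. The formula also gives the norm
bound, the Lipschitz property and the statement about adjoints. Finally, with
$Z=Z^u$, multiplying \eqref{lyap} by $Z^*K^*K$ and taking traces gives
$$(1-u)\|KZ\|_0^2=\av{fZ^*K^*K}-u\av{ZZ^*K^*K},$$
which implies \eqref{multiplier}.
\end{proof}

In what follows, $z$ is a centered circular complex Gaussian variable with
$\E_z|z|^2=t$, and $W_z$ is the displacement operator with $W_z^*bW_z=b+z$. Put
$\rho^z=W_z\rho W_z^*$ and $\rho_t=\E_z\rho^z$. The next proof combines the heat
flow method of \cite{KS,DPT} with an integral representation of relative
entropy as in \cite{LR}.

\begin{lemma}\label{maxent}
For any state of a mode $b$ and a system $A$, $\Sb(b|A)\le\Phi(M_{b|A})$.
\end{lemma}

\begin{proof}
Since $\Phi$ is concave, it suffices to treat a nonrandom state. Let
$M=M_{b|A}$. By Taylor's theorem,
$$p\log\frac pq-p+q=\int_0^1\frac{(1-u)(p-q)^2}{up+(1-u)q}\,du.$$
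Expand the relative entropy $D(\omega\|\omega')$ of two states in their
eigenbases $(p_j,x_j)$ and $(q_l,y_l)$. This gives
$D(\omega\|\omega')=\int_0^1(1-u)I_u\,du$, where
\begin{align*}
I_u&=\sum_{j,l}\frac{|\ip{x_j}{(\omega-\omega')y_l}|^2}{up_j+(1-u)q_l}\\
&\ge2\operatorname{Re}\tr X^*(\omega-\omega')-u\tr\omega XX^*
-(1-u)\tr\omega'X^*X
\end{align*}
for every bounded $X$. By truncation, terms linear in $b$ and $b^*$ may be
added to $X$.

Take $\omega=\rho^z$, $\omega'=\rho_t$ and $X=s_1\bar zD_1+s_2zD_2^*$. Here
$s_1,s_2$ are real, and $D_r=b-Z_r$ with $Z_r$ a bounded operator on $A$ and
$\av{D_r}=0$. The mixed terms vanish on averaging over $z$, and
$\E_z|z|^4=2t^2$, so
$$\E_zI_u\ge t\Big[2s_1+2s_2-s_1^2\big(\|D_1\|_u^2+4t\big)
-s_2^2\big(\|D_2\|_{1-u}^2+4t\big)\Big].$$
Centering $D_r$ only decreases its norms. Optimizing for each $u$ and
integrating therefore gives
$$S(\rho_t)-S(\rho)=\E_zD(\rho^z\|\rho_t)\ge\int_0^1\frac{t\,du}{M(u)+4t}.$$
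The state $\rho_t$ has error function $M+t$ and the same marginal on $A$ as
$\rho$. Iterating $n$ times and using \eqref{AL},
$$S(b|A)\le g\big(\av{b^*b}+nt\big)-\int_0^1\log\frac{nt}{M(u)+4t}\,du.$$
Let $n\to\infty$ and then $t\to0$.
\end{proof}

For a phase-invariant Gaussian state, let $\Gamma(u)$ be the matrix
$[\ip{r_j}{r_l}_u]$. For an ancilla, let $M_\sigma(u)=1/(\Gamma(u)^{-1})_{00}$.
This is the least value of $\|e-Z\|_u^2$ over linear combinations $Z$ of the
$r_j$, $j\ge1$.

\begin{lemma}\label{gauss}
(1) A phase-invariant Gaussian state of $n$ modes has entropy
$n+\int_0^1\log\det\Gamma(u)\,du$. In particular, $h(\sigma)=\Phi(M_\sigma)$.

(2) Let $M$ be the pointwise limit of error functions $M_{b|A}$ along an
ultrafilter, with $\av{b^*b}\to N$. For all $t,\epsilon>0$ there is a
$\sigma\in\G_{N+t}$ with $M_\sigma\ge M+t/4$ and
$h(\sigma)\le\Phi(M+t)+\epsilon$.
\end{lemma}

\begin{proof}
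(1) One has $\Gamma(u)=\Gamma(\frac12)+(u-\frac12)\Sigma$, where
$\Gamma(\frac12)$ is positive definite and $\Sigma$ is the diagonal matrix of
the signs $[r_j,r_j^*]$. There is a congruence which preserves $\Sigma$ and
diagonalizes $\Gamma(\frac12)$. It preserves $\det\Gamma(u)$, and it is a
canonical transformation to independent thermal modes. For a thermal mode,
$\Gamma(u)$ is $N+u$ or $N+1-u$, and the formula gives $g(N)$.

(2) Let $\rho_b'$ be the partial trace of $b\rho$ onto $A$. Minimizing over the
entries of $Z$ in an eigenbasis of $\rho_A$, with eigenvalues $p_j$, gives
$$M_{b|A}(u)=\av{b^*b}+u-\E\sum_{j,l}\frac{|(\rho'_b)_{jl}|^2}
{up_j+(1-u)p_l}.$$
The last term has the form $\int d\mu(s)/\ell_s(u)$, where
$\ell_s(u)=su+(1-s)(1-u)$ and $\mu$ is a positive measure on $[0,1]$. The mass
of $\mu$ is bounded because $M_{b|A}(\frac12)\ge0$. By weak compactness,
$M(u)=N+u-\int d\mu(s)/\ell_s(u)$ for some such $\mu$. Since $M\ge0$, this
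measure has no atom at $0$ or $1$.

Restricting $\mu$ to $[\zeta,1-\zeta]$ gives a function $M^\zeta\ge M$, and
$\Phi(M^\zeta+t)\le\Phi(M+t)+\epsilon$ for small $\zeta$. Approximate the
restricted measure by $\sum_jw_j\delta_{s_j}$, with finitely many
$s_j\in[\zeta,1-\zeta]\setminus\{\frac12\}$, so closely that
$$\tilde M(u)=N+\frac t2+u-\sum_j\frac{w_j}{\ell_{s_j}(u)}$$
lies between $M^\zeta+t/4$ and $M^\zeta+t$ on $[0,1]$. Let $\Gamma(u)$ be the
symmetric matrix whose nonzero entries are
$$\Gamma_{00}=N+\frac t2+u,\qquad\Gamma_{jj}=\frac{\ell_{s_j}(u)}{|2s_j-1|},
\qquad\Gamma_{0j}=\Gamma_{j0}=\sqrt{\frac{w_j}{|2s_j-1|}}.$$
Then $\Gamma(1)-\Gamma(0)$ is a diagonal matrix of signs. Both $\Gamma(0)$ and
$\Gamma(1)$ are positive definite, since the Schur complement is $\tilde M$.
These are the uncertainty relations for a phase-invariant Gaussian state with
the matrix $\Gamma(u)$. That state is an ancilla with $M_\sigma=\tilde M$.
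\end{proof}

For a bounded operator $X$ on $(b,A)$, let $\partial X=[X,b^*]$ and
$\bar\partial X=[b,X]$. Let $\sn X$ be the largest of the norms of $X$ and of
its derivatives of order at most two. The \emph{Stein discrepancy} of $b$ given
$A$ is
$$d(u)=\inf_Z\sup_{\sn X\le1}\Big|\ip{b-Z}X_u-\|b-Z\|_u^2\av{\partial X}\Big|,$$
with $Z$ a bounded operator on $A$. When it is small, Lemma \ref{maxent} is
nearly an equality. Classical bounds on entropy in terms of Stein discrepancies
can be found in \cite{LNP}.

\begin{lemma}\label{stein}
For all $N,\epsilon,t_0>0$ there are $t\in(0,t_0)$, $\gamma>0$ and a finite set
$\U$ of rationals in $(0,1)$ with the following property. If $\av{b^*b}\le N$
and $d(u)<\gamma$ for all $u\in\U$, then
$$\Sb(b|A)\ge\Phi(M_{b|A}+t)-\epsilon.$$
\end{lemma}

\begin{proof}
Let $M=M_{b|A}$. Since $\E\|\rho_t-\rho\|_1\le C\sqrt{t(N+1)}$, Theorem
\ref{winter} allows $t<t_0$ to be fixed so that passing from $\rho$ to $\rho_t$
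changes $\Sb(b|A)$ by at most $\epsilon/2$. In a complete eigenbasis of
$\rho_t$, with eigenvalues $p_j$ and with $0/0=0$, define
$$J(u)=\sup_X\frac{|\E\tr X[b^*,\rho_t]|^2}{\|X\|^2_{u,\rho_t}}
=\E\sum_{j,l}\frac{|b_{jl}|^2(p_j-p_l)^2}{up_j+(1-u)p_l}.$$
Purify $\rho_t$ by the vector $\sum_j\sqrt{p_j}\,|j\rangle|j\rangle$, with
purifying system $B$. For an operator $Z$ on $B$, the quantity $\|b-Z\|_u^2$
equals
$$\E\sum_{j,l}\Big[(1-u)\big|b_{jl}\sqrt{p_l}-Z_{lj}\sqrt{p_j}\big|^2
+u\big|b_{jl}\sqrt{p_j}-Z_{lj}\sqrt{p_l}\big|^2\Big].$$
Minimizing entrywise gives $M_{b|B}(u)=u(1-u)J(1-u)$. By Lemma \ref{maxent},
\begin{equation}\label{dual}
\Sb(b|A)_{\rho_t}=-\Sb(b|B)\ge1-\int_0^1\log J(u)\,du.
\end{equation}

To estimate $J$, include the average over $z$ in $\ip\cdot\cdot_u$. For a
bounded $X$ which does not depend on $z$, let $X_z=W_z^*XW_z$ and
$\tilde X=\E_zX_z$. Gaussian integration by parts gives
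$\sn{\tilde X}\le C_t\|X\|$ and
$$\ip z{X_z}_u=t\av{\partial\tilde X}=t\,\E\tr X[b^*,\rho_t].$$
Also $\|X_z\|_u=\|X\|_{u,\rho_t}$. So $\sqrt{J(u)}=\|\Pi z\|_u/t$, where $\Pi$
projects onto the closure of the operators $X_z$. In particular $J\le1/t$.

Suppose that $d(u)<\gamma$. Take a corresponding $Z$, and put $D=b-Z$ and
$V=\|D\|_u^2\ge M(u)$. Then
$$\big|\ip{D+z}{X_z}_u-(V+t)\av{\partial\tilde X}\big|\le\gamma C_t\|X\|,
\qquad\|D+z\|_u^2=V+t.$$
Consequently
$$|\ip z{X_z}_u|\le\frac t{\sqrt{M(u)+t}}\|X_z\|_u+\gamma C_t\|X\|.$$
Let $z_K=z\mathbf 1(|z|\le K)$. By Lemma \ref{estimator}, applied to the joint
state of $z$ and the displaced system, $\Pi z_K=X_z$ with $\|X\|\le C_uK$.
Inserting this $X$ and solving the resulting quadratic inequality for
$\|\Pi z_K\|_u$ gives
$$\|\Pi z\|_u\le\frac t{\sqrt{M(u)+t}}+2\|z-z_K\|_u+\sqrt{\gamma C_tC_uK}.$$

Given $\zeta>0$, let $\U$ be a finite $\zeta^2$-net of rationals in
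$[\zeta,1-\zeta]$. Taking $K$ large and then $\gamma$ small makes
$J(M+t)\le1+\zeta$ on $\U$. For $u,u'\in[\zeta,1-\zeta]$ within $\zeta^2$ of
each other, the squared norms $\|\cdot\|_u^2$ and $\|\cdot\|_{u'}^2$ agree up
to a factor $1+\zeta$. Hence $J(M+t)\le(1+\zeta)^3$ on that interval, while
$J(M+t)\le(N+1+t)/t$ everywhere. For small $\zeta$ it follows that
$\int_0^1\log\big(J(M+t)\big)\,du\le\epsilon/2$, and \eqref{dual} completes the
proof.
\end{proof}

The last lemma concerns the effect of a measurement. For positive trace class
$\omega$, let $H(\omega)=-\tr\omega\log\omega$. This function is concave, and
it is subadditive because the logarithm is operator monotone. The operators
$Y\omega Y^*$ and $\omega^{1/2}Y^*Y\omega^{1/2}$ have the same nonzero
eigenvalues. So for a state $\omega$ and operators with
$\sum_{\lambda=1}^nY_\lambda^*Y_\lambda=1$,
\begin{equation}\label{meas}
S(\omega)\le\sum_{\lambda=1}^nH(Y_\lambda\omega Y_\lambda^*)\le
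S(\omega)+\log n.
\end{equation}
When the measurement acts on $A$, the normalizations cancel in conditional
entropies:
$$p_\lambda\Sb_\lambda(B|A)=\E H(Y_\lambda\rho_{BA}Y_\lambda^*)-
\E H(Y_\lambda\rho_AY_\lambda^*).$$
Part (1) below is related to the bounds on entanglement spread in \cite{AHS}.

\begin{lemma}\label{spread}
(1) Let $\psi=\psi_1\otimes\cdots\otimes\psi_n$ be a product of unit vectors,
in a Hilbert space with a second factorization $B\otimes B'$. Suppose that each
projection $\Pi_i$ onto $\psi_i$ in the $i$th factor is an integral of
operators $X\otimes X'$, with $X$ and $X'$ contractions on $B$ and $B'$,
against a complex measure of total variation at most $K$. Then the eigenvalues
$r_l$ of the reduced state on $B$ satisfy
$$\sum_lr_l\big(\log r_l+S(B)\big)^2\le4(K+1)n.$$

(2) Let $\omega$ be a random state with eigenvalues $r_l$ and mean entropy
$\Sb$, and let $V=\E\sum_lr_l(\log r_l+\Sb)^2$. For any random contraction $Y$,
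with $p=\E\tr Y\omega Y^*$,
$$\big|\E H(Y\omega Y^*)-p\Sb\big|\le\sqrt V+1.$$
\end{lemma}

\begin{proof}
(1) In the Schmidt basis, let $\psi^s=\sum_lr_l^{1/2+is}|l\rangle|l\rangle$ for
real $s$. For contractions $X$ and $X'$,
$$\ip{\psi^s}{(X\otimes X')\psi^s}=\sum_{j,l}r_j^{1/2-is}r_l^{1/2+is}
X_{jl}X'_{jl}.$$
The right side is analytic for $|\operatorname{Im}s|<\frac12$. It is bounded
there by one, by the arithmetic--geometric mean inequality and the
Cauchy--Schwarz inequality on rows and columns. Thus
$1-\ip{\psi^s}{\Pi_i\psi^s}$ extends to an analytic function bounded by $K+1$.
It is nonnegative for real $s$ and vanishes at $0$, so it has a double zero
there, and Schwarz's lemma bounds it by $4(K+1)s^2$. Since
$1-|\psi\rangle\langle\psi|\le\sum_i(1-\Pi_i)$,
$$\sum_{j,l}r_jr_l\Big(1-\cos\Big(s\log\frac{r_j}{r_l}\Big)\Big)
=1-|\ip\psi{\psi^s}|^2\le4(K+1)ns^2.$$
Divide by $s^2$ and apply Fatou's lemma as $s\to0$.

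(2) Let $x_l$ be the eigenvectors of $\omega$, and let $q_l=|Yx_l|^2\le1$. By
the subadditivity of $H$ and the Cauchy--Schwarz inequality,
$$\E H(Y\omega Y^*)\le-\E\sum_lr_lq_l\log(r_lq_l)\le p\Sb+\sqrt V+1.$$
The same bound for $(1-Y^*Y)^{1/2}$, combined with the first inequality in
\eqref{meas}, gives the matching lower bound.
\end{proof}

\end{document}
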